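\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The Optimal Mass Bound in Terms of Horizon Rods]{The Optimal Mass Bound for Axisymmetric Black Holes in Terms of Horizon Rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chru\'sciel and Nguyen proved that the ADM mass of an axisymmetric black hole exceeds $\pi/4$ times the half-length of its horizon rod, and conjectured that $\pi/4$ can be replaced by $1$. We show that the conjecture is false, and that $\pi/4$ is optimal even for vacuum metrics with an outermost horizon. We also find the infimum of the mass for every configuration of finitely many rods, and prove that the resulting inequality is stable in the $W^{1,p}$ sense.
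\end{abstract}
\maketitle

\section{Introduction}

A large black hole should be heavy. The weight of an asymptotically flat three-manifold is measured by its ADM mass
\begin{equation}
m=\lim_{R\to\infty}\frac{1}{16\pi}\int_{S_R}(g_{ij,j}-g_{jj,i})\nu^i,
\end{equation}
which is nonnegative when the scalar curvature is nonnegative \cite{SY,Witten}. If the size of a black hole is taken to be the area $\abs{\Sigma}$ of its outermost horizon, then the Riemannian Penrose Inequality of Huisken-Ilmanen \cite{HI} and Bray \cite{Bray} gives $m\ge\sqrt{\abs{\Sigma}/16\pi}$, with equality for the Schwarzschild metric. In axisymmetry there is a second natural measure of size. The orbit space can be mapped conformally onto a half-plane, and each horizon then becomes an interval of the boundary line, called a rod. In this paper we determine exactly how much mass a given collection of rods requires.

The study of mass in axisymmetry goes back to Brill \cite{Brill}, who wrote it as the integral of a nonnegative density. Chru\'sciel \cite{Chrusciel} extended Brill's formula to all simply connected axisymmetric manifolds, and Dain \cite{Dain} used it to bound angular momentum. In the presence of a horizon the formula acquires a term on the rod whose sign is not apparent, see Gibbons-Holzegel \cite{GH}, Chru\'sciel \cite{Chrusciel}, and Khuri-Sokolowsky-Weinstein \cite{KSW}. A version with several rods, for stationary solutions, appears in recent work of Han-Khuri-Weinstein-Xiong \cite{HKWX}. We work in the following class.

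\begin{definition}\label{def-adm}
Let $(M,g)$ be a smooth simply connected three-manifold whose compact boundary has $N\ge1$ components. Suppose that $M$ is the union of a compact set and one end on which $g-\delta=o_5(r^{-1/2})$ and $\partial g\in L^2$, and that $g$ has a Killing field $\eta$, tangent to $\partial M$, whose principal orbits have period $2\pi$. We call $(M,g)$ an \emph{axisymmetric exterior}. It is \emph{admissible} if $R_g\ge0$ and $H\le0$, where $H$ is the mean curvature of $\partial M$ with respect to the normal pointing into $M$. It is \emph{vacuum} if $R_g=0$ and $H=0$.
\end{definition}

Let $q$ be the metric on the orbit space. Weyl coordinates identify the orbit space conformally with a half-plane, in such a way that $q$ is asymptotic to the Euclidean metric. The components of $\partial M$ become disjoint rods $I_1,\dots,I_N$, whose lengths we denote by $2m_1,\dots,2m_N$. The Schwarzschild metric has $m_1=m$, and the Kerr metric with rotation parameter $a$ has $m_1=\sqrt{m^2-a^2}$. Chru\'sciel and Nguyen \cite[Theorem 1.1]{CN} proved that every admissible exterior with $N=1$ satisfies
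\begin{equation}\label{CN-ineq}
m>\frac{\pi}{4}\,m_1 .
\end{equation}
They conjectured \cite[(1.3)]{CN} that the sharp inequality is
\begin{equation}\label{CN-conj}
m\ge m_1,
\end{equation}
with equality only for the Schwarzschild metric. To our knowledge the conjecture has remained open, and (\ref{CN-ineq}) has been neither improved nor extended to several horizons.

Our first result is that (\ref{CN-conj}) fails as badly as (\ref{CN-ineq}) allows. Unlike the Penrose Inequality, it cannot be rescued by requiring the horizon to be outermost.

\begin{theorem}\label{thm-counter}
For every $\epsilon>0$ there is a vacuum axisymmetric exterior with $N=1$ and
\begin{equation}
m<\left(\frac{\pi}{4}+\epsilon\right)m_1 .
\end{equation}
Its boundary is strictly stable, is strictly outer-minimizing, and is the only closed minimal surface in $M$.
\end{theorem}

In the appendix we show that (\ref{CN-conj}) also fails for arbitrarily small vacuum perturbations of the Schwarzschild metric.

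Theorem \ref{thm-counter} settles a related question as well. In the absence of charge and angular momentum, \cite[Theorem 1.1]{KSW} states that
\begin{equation}\label{KSW-ineq}
m\ge m_1+\frac14\int_{I_1}\overline{\beta}\,dz,
\end{equation}
where $\overline\beta$ compares the area element of the horizon with that of the Schwarzschild horizon having the same rod. Khuri, Sokolowsky, and Weinstein leave open whether the rod integral is nonnegative, and suggest that this may require an outer-minimizing boundary. Inserting the metrics of Theorem \ref{thm-counter} into (\ref{KSW-ineq}) gives the answer.

\begin{cor}
The rod integral in (\ref{KSW-ineq}) can be negative, even for vacuum metrics with an outermost and strictly outer-minimizing horizon.
\end{cor}

To treat several horizons we use a different conformal model of the orbit space. Write the Weyl half-plane as $\{\operatorname{Re}\zeta>0\}$. There is a unique conformal map of the form $\zeta+O(1/\zeta)$ which takes it onto a half-plane with $N$ horizontal slits,
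\begin{equation}\label{comb}
D=\{h+ik:h>0\}\setminus\bigcup_{j=1}^N\{h+ik_j:0<h\le\ell_j\},
\end{equation}
and folds the rod $I_j$ onto the $j$th slit.

\begin{definition}
We call $\ell_1,\dots,\ell_N$ the \emph{slit lengths} of the rods $I_1,\dots,I_N$.
\end{definition}

The slit lengths depend only on the rods. If $N=1$, then the map is $\sqrt{\zeta^2+m_1^2}$ for a rod centered at the origin, so $\ell_1=m_1$. In general they also depend on how close the rods are to one another.

\begin{theorem}\label{thm-ineq}
Every admissible axisymmetric exterior satisfies
\begin{equation}\label{main-ineq}
m>\frac{\pi}{4}\sum_{j=1}^N\ell_j\ge\frac{\pi}{4}\sum_{j=1}^Nm_j .
\end{equation}
\end{theorem}

The first inequality cannot be improved for any configuration of rods.

\begin{theorem}\label{thm-sharp}
Let $I_1,\dots,I_N$ be disjoint compact intervals of positive length. The infimum of the mass over all vacuum axisymmetric exteriors with these rods is $\frac{\pi}{4}\sum_j\ell_j$.
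\end{theorem}

The infimum is not attained because the extremal metric is only Lipschitz across the axis. It has the form
\begin{equation}\label{extremal}
g_*=q_*+h^2d\phi^2,\qquad q_*=e^{2b_0}(dh^2+dk^2),
\end{equation}
where $b_0$ is a harmonic function on $D$ with logarithmic poles at the tips of the slits, see Lemma \ref{lem-b0}. For $N=1$ it is completely explicit:
\begin{equation}\label{extremal-one}
g_*=m_1^2\left[(\cosh t+\sin\theta)^2(dt^2+d\theta^2)+\cosh^2t\,\sin^2\theta\,d\phi^2\right],
\end{equation}
where $t\ge0$ and $0\le\theta\le\pi$. Our last theorem shows that the orbit metric and the orbit lengths of any nearly extremal exterior are close to those of $g_*$.

\begin{theorem}\label{thm-stab}
Fix rods $I_1,\dots,I_N$, a compact set $K\subset D$, and $1\le p<2$. There are constants $\delta_0>0$ and $C$ with the following property. If an admissible axisymmetric exterior with these rods has $\delta:=m-\frac\pi4\sum_j\ell_j\le\delta_0$, then in the coordinates $(h,k)$
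\begin{equation}
\norm{q-q_*}_{W^{1,p}(K)}+\big\|\abs{\eta}_g-h\big\|_{W^{1,p}(K)}\le C\sqrt{\delta}.
\end{equation}
\end{theorem}

All four theorems rest on an exact formula for the mass, Proposition \ref{prop-mass}, obtained by integrating the scalar curvature against $h$. The idea of inserting a weight into Brill's integration is due to Chru\'sciel and Nguyen, and for $N=1$ our formula may be viewed as a rearrangement of their computation. The slit coordinates make the formula available for every $N$ and reveal the extremal metric. We then smooth that metric and restore the vacuum equation by a conformal change. In Theorem \ref{thm-stab}, the passage from an $L^1$ bound on a Laplacian to $W^{1,p}$ control of the metric follows Bryden's work on the stability of the axisymmetric Positive Mass Theorem \cite{Bryden}, and uses the exponential estimate of Brezis-Merle \cite{BM}.

For $N\ge2$ we do not claim that the horizons constructed in Theorem \ref{thm-sharp} are outermost. It would be interesting to know for which configurations of rods this can be arranged.

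\section{Background Information}

Let $(M,g)$ be an axisymmetric exterior. Each boundary component is a sphere and can be filled in by a ball, to which the metric and the circle action extend. By \cite[Theorem 2.7]{Chrusciel}, applied as in \cite[Section 2.1]{CN}, we may then identify $M$ with the complement in $\mathbb{R}^3$ of $N$ disjoint smooth axisymmetric balls, in such a way that $\eta=\partial_\phi$ and
\begin{equation}\label{Brill-form}
g=e^{2\alpha-2U}(d\rho^2+dz^2)+\rho^2e^{-2U}(d\phi+\rho B\,d\rho+A\,dz)^2 .
\end{equation}
The coefficients are smooth on $M$ and independent of $\phi$. The function $\alpha$ vanishes on the axis, and both $U$ and $\alpha$ are $o_1(r^{-1/2})$. In these coordinates the mass is \cite[(3.2)]{CN}
\begin{equation}\label{ADM}
m=\lim_{R\to\infty}\frac{1}{8\pi}\int_{S_R}\left[\partial_r(2U-\alpha)+\frac{\alpha}{r}\right].
\end{equation}

The orbit space $Q$ is a closed region in the half-plane $\{\rho\ge0\}$. Its boundary consists of a subset $\Gamma$ of the axis and arcs $\gamma_1,\dots,\gamma_N$, whose union we call $\gamma$. Let $\Omega$ be the union of $Q$ and its mirror image under $\rho\mapsto-\rho$. It is the exterior of $N$ disjoint smooth Jordan curves. The words even and odd refer to this reflection, and smooth axisymmetric functions on $M$ are the same as smooth even functions on $\Omega$. Unless stated otherwise, $\nabla$, $\Div$, and $\Delta$ are the Euclidean operators in the $(\rho,z)$ plane. We write $\nu$ for the Euclidean unit normal of $\partial\Omega$ pointing into $\Omega$, and $\kappa$ for the corresponding curvature, so that $\kappa>0$ on a circle. The notation $O_\infty(r^{-s})$ means that the derivatives of each order $l$ are $O(r^{-s-l})$.

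Set
\begin{equation}
\sigma=\alpha-2U+\log\rho,\qquad S=\frac12e^{2\alpha-2U}R_g+\frac14\rho^2e^{-2\alpha}(\rho\,\partial_zB-\partial_\rho A)^2 .
\end{equation}
The formula for the scalar curvature \cite[(3.3)]{CN} says that $-\Delta(\alpha-2U)=S+\abs{\nabla U}^2-2\rho^{-1}\partial_\rho U$. Since $\Delta\log\rho=-\rho^{-2}$, this is the same as
\begin{equation}\label{scalar}
-\Delta\sigma=S+\big|\nabla\log\abs{\eta}_g\big|^2 .
\end{equation}
The surface generated by a curve in $Q$ has area $2\pi\int e^\sigma ds$. Taking the first variation gives
\begin{equation}\label{mean}
H=e^{U-\alpha}(\kappa+\partial_\nu\sigma)\qquad\text{on }\gamma .
\end{equation}

Now let $\zeta=\rho+iz$. By the parallel slit theorem \cite[Chapter V]{Goluzin}, there is exactly one conformal map of the form $\zeta+O(1/\zeta)$ from the interior of $\Omega$ onto the complement of $N$ vertical slits, and exactly one onto the complement of $N$ horizontal slits. By uniqueness both maps commute with the reflection, and so every slit is symmetric. The first map gives the Weyl coordinates, and its slits are the rods. We denote the second by
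\begin{equation}
F=h+ik .
\end{equation}
Its slits are $[-\ell_j,\ell_j]+ik_j$, and it takes the interior of $Q$ onto the domain (\ref{comb}). Two choices of the coordinates (\ref{Brill-form}) differ by a conformal map which is an isometry at infinity. Hence the rods and the slits are invariants of $(M,g)$, up to a rigid motion of the axis. By Koebe's theorem on circular domains \cite[Chapter V]{Goluzin}, every configuration of rods arises from some symmetric domain $\Omega$ bounded by circles.

We need the boundary behavior of $F$. Near a point of $\partial\Omega$ there is a conformal coordinate $w$, smooth up to the boundary, in which $\Omega$ is a half-disk \cite[Theorem 3.6]{Pommerenke}. Since $k$ is constant on the diameter, $F$ extends holomorphically in $w$ by Schwarz reflection. Since $F$ is injective in the interior, the zeros of $F'$ are simple, and they are the preimages of the endpoints of the slits. Thus $F'$ has exactly one zero $p_j$ on each $\gamma_j$, and no other zeros in $Q$. Moreover,
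\begin{equation}\label{F-bdry}
h(p_j)=\ell_j,\qquad\partial_\nu h=0\ \text{ on }\gamma,\qquad\kappa+\partial_\nu\log\abs{F'}=0\ \text{ on }\gamma\setminus\{p_j\}.
\end{equation}
The last identity expresses that the slits are straight. The function $h$ is odd and is positive on $Q\setminus\Gamma$, and $F'\ne0$ on $\Gamma$. Therefore
\begin{equation}\label{omega}
\omega=h/\rho
\end{equation}
is a smooth positive function on $M$ which equals $\abs{F'}$ on $\Gamma$. Both $\omega$ and $\abs{F'}$ are $1+O_\infty(r^{-2})$.

Finally, we recall two standard facts. First, given smooth odd functions $f$ on $\Omega$ and $f_0$ on $\partial\Omega$, with $f$ compactly supported, the Neumann problem
\begin{equation}\label{Neumann}
-\Delta\xi=f,\qquad\partial_\nu\xi=f_0,\qquad\xi\to0\ \text{ at infinity}
\end{equation}
has a unique smooth solution. It is odd and is $O_\infty(r^{-1})$. Indeed, an inversion makes the domain bounded, and the compatibility condition holds because the data are odd. Second, on the exterior domain $M\subset\mathbb{R}^3$ we have the Sobolev inequality
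\begin{equation}\label{Sobolev}
\norm{v}_{L^6(M)}\le C\norm{\nabla v}_{L^2(M)}
\end{equation}
for functions $v$ which tend to zero at infinity.

\section{A Mass Formula in Slit Coordinates}

In this section we let $h$ take over the role of $\rho$ in Brill's argument. Define
\begin{equation}
W=U+\log\omega,\qquad b=\alpha+\log\frac{\omega}{\abs{F'}},\qquad a=b-2W .
\end{equation}
Then
\begin{equation}\label{slit-form}
q=e^{2b-2W}(dh^2+dk^2),\qquad\abs{\eta}_g=he^{-W},
\end{equation}
so $W$ and $b$ are the analogues of $U$ and $\alpha$ in the coordinates $(h,k)$. The function $W$ is smooth and even on $\Omega$. The same is true of $b$ away from the zeros of $F'$.

\begin{lemma}\label{lem-eqs}
The following hold.
\begin{enumerate}[(i)]
\item $-\Delta a=S+\abs{\nabla W}^2-2h^{-1}\nabla h\cdot\nabla W$ in the interior of $Q$.
\item $b=0$ on $\Gamma$.
\item $\partial_\nu a=e^{\alpha-U}H$ on $\gamma\setminus\{p_1,\dots,p_N\}$.
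\item $a+\log\abs{F'}$ is smooth near each $p_j$.
\end{enumerate}
\end{lemma}
\textbf{Proof}: From the definitions, $\sigma=a+\log h+\log\abs{F'}$, which gives (iv). The function $\log\abs{F'}$ is harmonic, and $\Delta\log h=-h^{-2}\abs{\nabla h}^2$. Hence (\ref{scalar}) becomes
\begin{equation}
-\Delta a=S+\abs{\nabla\log h-\nabla W}^2-\abs{\nabla\log h}^2,
\end{equation}
which is (i). On $\Gamma$ we have $\alpha=0$ and $\omega=\abs{F'}$, which gives (ii). By (\ref{F-bdry}) we have $\partial_\nu a=\partial_\nu\sigma+\kappa$, so (iii) follows from (\ref{mean}). $\qed$

It is convenient to collect the interior and boundary terms in a single measure on $Q$,
\begin{equation}
d\mu=\left(S+\abs{\nabla W}^2\right)d\rho\,dz-H\,ds_q\big|_\gamma ,
\end{equation}
where $ds_q=e^{\alpha-U}ds$. If $g$ is admissible, then $\mu\ge0$. For large $R$, let $Q_R=Q\cap\{r\le R\}$ and $C_R=Q\cap\{r=R\}$.

\begin{lemma}\label{lem-Green}
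Let $\xi$ be a smooth odd function on $\Omega$ with $\partial_\nu\xi=0$. Then
\begin{equation}\label{Green}
\begin{split}
\int_{Q_R}\xi\,d\mu+\pi\sum_j\xi(p_j)={}&-\int_{Q_R}b\,\Delta\xi-2\int_{Q_R}h\,\nabla\frac{\xi}{h}\cdot\nabla W\\
&+\int_{C_R}(b\,\partial_r\xi-\xi\,\partial_ra)\,ds .
\end{split}
\end{equation}
\end{lemma}
\textbf{Proof}: Remove from $Q_R$ a small half-disk about each $p_j$, taken in a coordinate $w$ with $w(p_j)=0$. On the remaining region, with outer normal $n$, Green's identity reads
\begin{equation}
-\int\xi\,\Delta a=-\int a\,\Delta\xi+\oint(a\,\partial_n\xi-\xi\,\partial_na)\,ds .
\end{equation}
On $\Gamma$ we have $\xi=0$, $a=-2W$, and $\partial_n=-\partial_\rho$, so the axis contributes $2\int_\Gamma W\partial_\rho\xi$. On $\gamma$ we have $n=-\nu$, so by (iii) the contribution is $\int_\gamma\xi H\,ds_q$. By (iv), $a+\log\abs{w}$ is smooth near $p_j$. The small half-circle about $p_j$ therefore contributes $-\pi\xi(p_j)$ in the limit as it shrinks. Using (i), we obtain
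\begin{equation}\label{Green-1}
\begin{split}
\int_{Q_R}\xi\,d\mu+\pi\sum_j\xi(p_j)={}&-\int_{Q_R}a\,\Delta\xi+2\int_{Q_R}\frac{\xi}{h}\nabla h\cdot\nabla W+2\int_{\Gamma\cap Q_R}W\partial_\rho\xi\\
&+\int_{C_R}(a\,\partial_r\xi-\xi\,\partial_ra)\,ds .
\end{split}
\end{equation}
On the other hand, the divergence theorem applied to $W\nabla\xi$ gives
\begin{equation}
\int_{\Gamma\cap Q_R}W\partial_\rho\xi=-\int_{Q_R}W\Delta\xi-\int_{Q_R}\nabla\xi\cdot\nabla W+\int_{C_R}W\partial_r\xi\,ds .
\end{equation}
Substituting this into (\ref{Green-1}), and using $a+2W=b$ and $\nabla\xi-(\xi/h)\nabla h=h\nabla(\xi/h)$, proves the lemma. $\qed$

The choice $\xi=h$ removes both interior integrals on the right of (\ref{Green}).

\begin{prop}\label{prop-mass}
For every admissible axisymmetric exterior,
\begin{equation}\label{mass-formula}
m=\frac\pi4\sum_{j=1}^N\ell_j+\frac14\int_Qh\left(S+\abs{\nabla W}^2\right)d\rho\,dz-\frac14\int_\gamma hH\,ds_q .
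\end{equation}
\end{prop}
\textbf{Proof}: Take $\xi=h$ in (\ref{Green}). Write $\rho=r\sin\theta$. At infinity we have
\begin{equation}
h=r\sin\theta\left(1+O_\infty(r^{-2})\right),\quad b=\alpha+O_\infty(r^{-2}),\quad a=\alpha-2U+O_\infty(r^{-2}).
\end{equation}
It follows that
\begin{equation}
\int_{C_R}(b\,\partial_rh-h\,\partial_ra)\,ds=\int_0^\pi\left[\frac\alpha r+\partial_r(2U-\alpha)\right]R^2\sin\theta\,d\theta+o(1).
\end{equation}
By (\ref{ADM}) this tends to $4m$. The left side of (\ref{Green}) tends to $\int_Qh\,d\mu+\pi\sum_j\ell_j$ by monotone convergence. $\qed$

It remains to compare the slits with the rods. Domains of the form (\ref{comb}) are known as combs \cite{EY}, and the following estimate is classical in that setting, see \cite{KK}. We include the short proof.

\begin{lemma}\label{lem-comb}
For each $j$ we have $\ell_j\ge m_j$.
\end{lemma}
\textbf{Proof}: Regard $h$ as a function on the Weyl half-plane, translated so that $I_j=[-im_j,im_j]$. It is harmonic, continuous and nonnegative up to the boundary, and has vanishing normal derivative on the interior of $I_j$. The function $h_j=\operatorname{Re}\sqrt{\zeta^2+m_j^2}$ has the same properties, and it vanishes on the part of the boundary outside $I_j$. Also $h-h_j\to0$ at infinity. After an even reflection across the interior of $I_j$, the maximum principle gives $h\ge h_j$. At the center of the rod this yields $\ell_j\ge h(0)\ge h_j(0)=m_j$. $\qed$

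\section{Smoothing the Extremal Metric}

Formula (\ref{mass-formula}) suggests that an extremal metric should have $W=0$, $S=0$, and $H=0$. By Lemma \ref{lem-eqs}, these conditions determine $b$. Throughout this section we fix a symmetric domain $\Omega$, and constants may depend on it.

\begin{lemma}\label{lem-b0}
There is a unique odd function $b_0$, smooth on $\Omega$ away from the zeros of $F'$, such that $\Delta b_0=0$, $\partial_\nu b_0=0$, $b_0=O_\infty(r^{-1})$, and $b_0+\log\abs{F'}$ is smooth near each $p_j$.
\end{lemma}
\textbf{Proof}: Let $\beta$ be a smooth odd function with compact support which equals $1$ near each $p_j$. By (\ref{F-bdry}), the odd functions $\Delta(\beta\log\abs{F'})$ and $\partial_\nu(\beta\log\abs{F'})$ extend smoothly across the zeros of $F'$. By (\ref{Neumann}) there is a smooth odd function $b_1=O_\infty(r^{-1})$ with the same Laplacian and the same normal derivative. Set $b_0=b_1-\beta\log\abs{F'}$. Uniqueness follows from uniqueness for (\ref{Neumann}). $\qed$

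The function $b_0$ is odd, whereas $b$ is even for a smooth metric. This is why the metric (\ref{extremal}) has a kink along the axis. We remove the kink with a cutoff, and we also cut off at infinity. Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For small $\epsilon>0$, define on $Q$
\begin{equation}
\chi_\epsilon=\chi(h/\epsilon)\left(1-\chi(\epsilon r)\right),\qquad b_\epsilon=\chi_\epsilon b_0,
\end{equation}
and let
\begin{equation}
g_\epsilon=e^{2b_\epsilon}(dh^2+dk^2)+h^2d\phi^2 .
\end{equation}

\begin{lemma}\label{lem-cutoff}
The metric $g_\epsilon$ is a smooth axisymmetric exterior with minimal boundary, and it is flat outside a compact set. For this metric, $S$ equals $S_\epsilon:=-\Delta b_\epsilon$, and
\begin{equation}
\lim_{\epsilon\to0}\norm{S_\epsilon}_{L^p(M)}=0\qquad\text{for }1<p<2,
\end{equation}
where the norm is taken with respect to Lebesgue measure on $\mathbb{R}^3$.
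\end{lemma}
\textbf{Proof}: The metric has the form (\ref{Brill-form}) with $A=B=0$, $U=-\log\omega$, and $\alpha=b_\epsilon+\log(\abs{F'}/\omega)$. Near $p_j$ we have $\chi_\epsilon=1$, so $\alpha$ is smooth there by Lemma \ref{lem-b0}. Near the axis and near infinity we have $b_\epsilon=0$, so $g_\epsilon$ is the Euclidean metric in the cylindrical coordinates $(h,k,\phi)$. For $g_\epsilon$ we have $W=0$ and $a=b_\epsilon$. Since $\partial_\nu h=0$, we also have $\partial_\nu b_\epsilon=0$. Lemma \ref{lem-eqs} now gives $H=0$ and $S=S_\epsilon$.

Since $b_0$ is harmonic, $S_\epsilon=-b_0\Delta\chi_\epsilon-2\nabla\chi_\epsilon\cdot\nabla b_0$. This is supported in the union of the sets $\{h\le2\epsilon\}$ and $\{1\le\epsilon r\le2\}$. On the first set $\rho\le C\epsilon$. As $b_0$ is odd and $O_\infty(r^{-1})$, we have $\abs{\nabla b_0}\le C(1+r)^{-2}$ and $\abs{b_0}\le C\epsilon(1+r)^{-2}$ there. Thus $\abs{S_\epsilon}\le C\epsilon^{-1}(1+r)^{-2}$ on the first set. On the rest of the second set, $\abs{S_\epsilon}\le C\epsilon^3$. Integrating, we find
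\begin{equation}
\int_M\abs{S_\epsilon}^p\le C\left(\epsilon^{2-p}+\epsilon^{3p-3}\right).\qed
\end{equation}

Next we restore the vacuum equation. For an axisymmetric function $u$, the equation $8\Delta_{g_\epsilon}u=R_{g_\epsilon}u$ reads
\begin{equation}\label{conformal}
\Div(h\nabla u)=\frac14hS_\epsilon u .
\end{equation}
The operator on the left does not depend on $\epsilon$.

\begin{prop}\label{prop-u}
For small $\epsilon$ there is a smooth positive axisymmetric solution $u_\epsilon$ of (\ref{conformal}) with $\partial_\nu u_\epsilon=0$ and $u_\epsilon=1+O_\infty(r^{-1})$. As $\epsilon\to0$,
\begin{equation}\label{u-small}
\sup_M\abs{u_\epsilon-1}\to0,\qquad\int_Qh\abs{\nabla u_\epsilon}^2d\rho\,dz\to0 .
\end{equation}
\end{prop}
\textbf{Proof}: In this proof we use the Euclidean operators on $M\subset\mathbb{R}^3$. Since $h=\rho\omega$, equation (\ref{conformal}) becomes $\Div(\omega\nabla u)=\frac14\omega S_\epsilon u$, where $\omega$ is smooth and lies between two positive constants. We look for $u_\epsilon=1+v$, with $v\in L^6$ and $\nabla v\in L^2$, such that
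\begin{equation}
\int_M\omega\left(\nabla v\cdot\nabla\psi+\frac14S_\epsilon v\psi\right)=-\frac14\int_M\omega S_\epsilon\psi
\end{equation}
for all $\psi$ in the same space. By (\ref{Sobolev}) and the smallness of $\norm{S_\epsilon}_{L^{3/2}}$, the left side is uniformly coercive. Hence there is a unique solution. It is axisymmetric by uniqueness, it is smooth up to the boundary, and
\begin{equation}
\norm{v}_{L^6}+\norm{\nabla v}_{L^2}\le C\norm{S_\epsilon}_{L^{6/5}}\to0 .
\end{equation}
Fix $p\in(\frac32,2)$. The local boundedness estimate \cite[Theorem 8.17]{GT}, in its standard form for a potential in $L^p$ and with the Neumann condition at the boundary, gives
\begin{equation}
\abs{v(x)}\le C\left(\norm{v}_{L^6(B_1(x)\cap M)}+\norm{S_\epsilon}_{L^p(B_1(x)\cap M)}\right)
\end{equation}
with $C$ independent of $x$ and $\epsilon$. This proves (\ref{u-small}) and the positivity of $u_\epsilon$, and it shows that $v\to0$ at infinity. Outside a compact set $v$ is harmonic for the flat metric $g_\epsilon$, so $v=O_\infty(r^{-1})$. $\qed$

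For a single horizon we need finer information in the radial direction. Let $\Omega=\{r\ge\frac12\}$, and write $r=\frac12e^t$, $\rho=r\sin\theta$, and $z=r\cos\theta$. Then $F=\zeta+1/(4\zeta)=\sin(\theta+it)$, so $m_1=\ell_1=1$ and
\begin{equation}\label{one-rod}
h=\cosh t\,\sin\theta,\qquad dh^2+dk^2=(\cosh^2t-\sin^2\theta)(dt^2+d\theta^2).
\end{equation}
A direct calculation shows that $\log(\cosh t\pm\sin\theta)$ is harmonic. Therefore
\begin{equation}\label{b0-one}
b_0=\frac12\log\frac{\cosh t+\sin\theta}{\cosh t-\sin\theta},
\end{equation}
which gives the expression (\ref{extremal-one}).

\begin{lemma}\label{lem-radial}
If $\Omega=\{r\ge\frac12\}$, then $\abs{\partial_tu_\epsilon}\le c_\epsilon\tanh t$ on $M$, where $c_\epsilon\to0$ as $\epsilon\to0$.
\end{lemma}
\textbf{Proof}: We identify $M$ with $[0,\infty)\times S^2$. By (\ref{one-rod}), the function $v=u_\epsilon-1$ satisfies
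\begin{equation}\label{cyl}
Lv:=\partial_t^2v+\tanh t\,\partial_tv+\Delta_{S^2}v=V(1+v),\qquad V=-\frac14(\partial_t^2+\partial_\theta^2)b_\epsilon .
\end{equation}
Near $t=0$ the function $V$ is smooth and even in $t$. Since $\partial_tv=0$ at $t=0$, the even extension of $v$ is a smooth solution on $\mathbb{R}\times S^2$.

We claim that
\begin{equation}\label{V-est}
\abs{\partial_t^jV}\le C\epsilon^{-1}\mathbf{1}_{\{\sin\theta\le2\epsilon\}}+C\epsilon,\qquad j=0,1,2 .
\end{equation}
Where $\chi(h/\epsilon)$ is not locally constant, $\sin\theta$ lies between $s$ and $2s$, with $s=\epsilon/\cosh t$. There each $\theta$ derivative of the cutoff costs a factor $C/s$, while each $t$ derivative costs a factor $C$, because $\partial_th=h\tanh t$. By (\ref{b0-one}) we have $\abs{\partial_t^jb_0}\le Cs/\cosh t$ and $\abs{\partial_t^j\partial_\theta b_0}\le C/\cosh t$ on this set. This gives the bound $C/(s\cosh t)=C/\epsilon$. On the rest of the support of $V$ we have $\cosh t\ge1/\epsilon$. There the derivatives of the cutoff are bounded, and $b_0$ and its derivatives are $O(\epsilon)$. This proves (\ref{V-est}).

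Fix $p\in(\frac32,2)$. By (\ref{V-est}), the functions $V$, $\partial_tV$, and $\partial_t^2V$ tend to zero in $L^p([T-1,T+1]\times S^2)$, uniformly in $T$. All the norms below are local and are understood uniformly in $T$. Since $v\to0$ uniformly, the interior $L^p$ estimate applied to (\ref{cyl}) shows that $v\to0$ in $W^{2,p}$. Differentiating (\ref{cyl}) gives
\begin{equation}
(L-V+\operatorname{sech}^2t)\,\partial_tv=(1+v)\,\partial_tV .
\end{equation}
The right side and $\partial_tv$ both tend to zero in $L^p$, and the potential is bounded in $L^p$. The local boundedness estimate shows that $\partial_tv\to0$ uniformly. Differentiating again gives
\begin{equation}
(L-V+2\operatorname{sech}^2t)\,\partial_t^2v=(1+v)\,\partial_t^2V+\left(2\partial_tV-\partial_t\operatorname{sech}^2t\right)\partial_tv,
\end{equation}
and in the same way $\partial_t^2v\to0$ uniformly. Since $\partial_tv=0$ at $t=0$, we conclude that $\abs{\partial_tv}\le o(1)\min\{t,1\}$ for $t\ge0$. $\qed$

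\section{Proofs of the Theorems}

We now assemble the results of the last two sections. We begin with the inequality and its sharpness, since the counterexample is a special case of the same construction.

\subsection{Proof of Theorem~\ref{thm-ineq}}
The claim is that $m>\frac\pi4\sum\ell_j\ge\frac\pi4\sum m_j$ for every admissible exterior.

\textbf{Proof}: Proposition \ref{prop-mass} gives $m\ge\frac\pi4\sum\ell_j$, and Lemma \ref{lem-comb} gives the second inequality. Suppose that equality holds in the first. Then $S=0$ and $W$ is constant, so $b$ is harmonic in the interior of $Q$ by Lemma \ref{lem-eqs}(i). Since $b$ is smooth and even near the axis, it is harmonic across $\Gamma$, and $\partial_\rho b=0$ there. It also vanishes on $\Gamma$. By unique continuation, $b$ is identically zero. This contradicts Lemma \ref{lem-eqs}(iv), according to which $b\to\infty$ at $p_1$. $\qed$

\subsection{Proof of Theorem~\ref{thm-sharp}}
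The claim is that, for any prescribed rods, there are vacuum exteriors with mass arbitrarily close to $\frac\pi4\sum\ell_j$.

\textbf{Proof}: Choose a symmetric domain $\Omega$ with the prescribed rods, and set
\begin{equation}
\tilde g_\epsilon=u_\epsilon^4\,g_\epsilon .
\end{equation}
By Lemma \ref{lem-cutoff} and Proposition \ref{prop-u}, this is a vacuum axisymmetric exterior. It has the form (\ref{Brill-form}) on the same domain, so it has the same rods and the same function $h$. For $\tilde g_\epsilon$ we have $S=0$, $H=0$, and $W=-2\log u_\epsilon$. Proposition \ref{prop-mass} and (\ref{u-small}) give
\begin{equation}\label{mass-limit}
m(\tilde g_\epsilon)=\frac\pi4\sum_j\ell_j+\int_Qh\,\frac{\abs{\nabla u_\epsilon}^2}{u_\epsilon^2}\,d\rho\,dz\longrightarrow\frac\pi4\sum_j\ell_j .
\end{equation}
The matching lower bound is Theorem \ref{thm-ineq}. $\qed$

\subsection{Proof of Theorem~\ref{thm-counter}}
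The claim is that for $N=1$ the ratio $m/m_1$ can approach $\pi/4$ among vacuum exteriors whose horizon is outermost in the strongest sense.

\textbf{Proof}: Take $\Omega=\{r\ge\frac12\}$, so that $m_1=1$. By (\ref{mass-limit}), $m(\tilde g_\epsilon)\to\pi/4$. We will show that the spheres $\{t=\mathrm{const}\}$ are strictly mean convex for $t>0$. By (\ref{one-rod}) and (\ref{b0-one}), their area element is $e^{\hat\sigma}d\theta\,d\phi$, where
\begin{equation}
\begin{split}
\hat\sigma={}&4\log u_\epsilon+\log(\cosh t\,\sin\theta)\\
&+\frac{1+\chi_\epsilon}{2}\log(\cosh t+\sin\theta)+\frac{1-\chi_\epsilon}{2}\log(\cosh t-\sin\theta).
\end{split}
\end{equation}
The last term is absent near $p_1$. Since $\partial_t$ is normal to the spheres, their mean curvature is $\partial_t\hat\sigma/\abs{\partial_t}_{\tilde g_\epsilon}$. The functions $\log(\cosh t\pm\sin\theta)$ are nondecreasing in $t$, so
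\begin{equation}
\partial_t\hat\sigma\ge\tanh t+b_0\,\partial_t\chi_\epsilon+4\,\frac{\partial_tu_\epsilon}{u_\epsilon}.
\end{equation}
We have $b_0\ge0$, and the factor $\chi(h/\epsilon)$ is nondecreasing in $t$. The $t$ derivative of the factor $1-\chi(\epsilon r)$ is bounded, and on its support $b_0\le C\epsilon$ and $\tanh t\ge\frac12$. Hence $b_0\,\partial_t\chi_\epsilon\ge-C\epsilon\tanh t$. Together with Lemma \ref{lem-radial}, this shows that for small $\epsilon$
\begin{equation}\label{mean-convex}
\partial_t\hat\sigma\ge\frac12\tanh t .
\end{equation}

The remaining assertions follow from (\ref{mean-convex}). A closed minimal surface cannot touch a strictly mean convex sphere from the inside. Thus the maximum of $t$ on such a surface is zero, and the surface lies in $\partial M$. The unit normal field of the spheres has positive divergence for $t>0$. By the divergence theorem, every other surface enclosing $\partial M$ has larger area. Finally, the mean curvature vanishes at $t=0$ and has positive $t$ derivative there. So the stability operator of $\partial M$ maps a positive function to a positive function, and $\partial M$ is strictly stable. $\qed$

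\subsection{Proof of Theorem~\ref{thm-stab}}
The claim is that $q$ and $\abs{\eta}_g$ are within $C\sqrt\delta$ of $q_*$ and $h$ in $W^{1,p}(K)$.

\textbf{Proof}: Any two domains $\Omega$ with the same rods are related by a conformal map of the form $\zeta+O(1/\zeta)$, which is smooth up to the boundary. The functions $h$, $W$, $b$, and $b_0$, the measure $\mu$, and the identity (\ref{Green}) are all preserved by such a map. We may therefore work on one fixed $\Omega$. Since $F$ is a diffeomorphism in the interior, it is enough to prove the estimate when $K$ is a closed disk in the interior of $Q$. Let $K'$ be a slightly larger concentric disk, also in the interior. We assume that $\delta\le1$.

By Proposition \ref{prop-mass},
\begin{equation}\label{deficit}
\int_Qh\,d\mu=4\delta .
\end{equation}
In particular $\int_Qh\abs{\nabla W}^2\le4\delta$. Since $W\to0$ at infinity, (\ref{omega}) and (\ref{Sobolev}) give
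\begin{equation}\label{W-est}
\norm{W}_{W^{1,2}(K')}\le C\sqrt\delta .
\end{equation}

Next we estimate $b-b_0$ in $L^1$ by duality. Let $f$ be smooth and supported in $K'$, with $\abs f\le1$. Extend it as an odd function, and let $\xi$ solve (\ref{Neumann}) with $f_0=0$. By elliptic estimates, $\xi$ is bounded in $C^1$ near $K'$, and it is bounded in $C^2$ and is $O_\infty(r^{-1})$ away from $K'$ and its mirror image. These bounds are uniform in $f$. As $\xi$ is odd, it follows that on $Q$
\begin{equation}
\abs{\xi}\le Ch,\qquad\abs{\nabla(\xi/h)}\le C(1+r)^{-3}.
\end{equation}
The proof of Lemma \ref{lem-Green} uses only properties (i)--(iv) of Lemma \ref{lem-eqs}. Hence (\ref{Green}) also holds for $a=b=b_0$, with $W=0$ and $\mu=0$. We subtract the two identities and let $R\to\infty$. The terms at the points $p_j$ cancel and the integrals over $C_R$ tend to zero, leaving
\begin{equation}
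\int_{K'}(b-b_0)f=\int_Q\xi\,d\mu+2\int_Qh\,\nabla\frac\xi h\cdot\nabla W .
\end{equation}
By (\ref{deficit}) and the Cauchy-Schwarz inequality, the right side is at most $C\sqrt\delta$. Thus $\norm{b-b_0}_{L^1(K')}\le C\sqrt\delta$.

Let $d=a-b_0$. Combining this bound with (\ref{deficit}), (\ref{W-est}), and Lemma \ref{lem-eqs}(i), we find
\begin{equation}
\norm{d}_{L^1(K')}+\norm{\Delta d}_{L^1(K')}\le C\sqrt\delta .
\end{equation}
From here we argue as in \cite[Section 4]{Bryden}. Write $d=d_1+d_2$, where
\begin{equation}
d_1(x)=\frac1{2\pi}\int_{K'}\log\abs{x-y}\,\Delta d(y)\,dy .
\end{equation}
Fix $\bar p\in(p,2)$, and define $s$ by $\frac1s+\frac1{\bar p}=\frac1p$. The logarithm belongs to $W^{1,\bar p}_{loc}$, so Minkowski's inequality gives $\norm{d_1}_{W^{1,\bar p}(K')}\le C\sqrt\delta$. The function $d_2$ is harmonic in $K'$ and its $L^1$ norm is at most $C\sqrt\delta$, so $\norm{d_2}_{C^1(K)}\le C\sqrt\delta$. Choose $\delta_0$ so small that $4s\norm{\Delta d}_{L^1(K')}\le2\pi$. Jensen's inequality for the probability measure proportional to $\abs{\Delta d}\,dy$ gives the estimate of Brezis-Merle \cite{BM},
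\begin{equation}
\int_Ke^{4s\abs{d_1}}\le\sup_{y\in K'}\int_Ke^{\abs{\log\abs{x-y}}}\,dx\le C .
\end{equation}
By (\ref{W-est}) and the Moser-Trudinger inequality \cite[Theorem 7.15]{GT}, applied to a compactly supported extension of $W|_{K'}$, we also have $\int_Ke^{4s\abs W}\le C$.

Consequently, both $\varphi=2d+2W$ and $\varphi=-W$ satisfy
\begin{equation}
\norm{e^\varphi-1}_{W^{1,p}(K)}\le C\big\|e^{\abs\varphi}\big\|_{L^s(K)}\norm{\varphi}_{W^{1,\bar p}(K)}\le C\sqrt\delta .
\end{equation}
By (\ref{slit-form}) we have $q=e^{2d+2W}q_*$ and $\abs\eta_g=e^{-W}h$. Since $q_*$ and $h$ are fixed and smooth on $K$, the theorem follows. $\qed$

\appendix
\section{Examples}

\subsection{Schwarzschild and its perturbations}
In the coordinates of (\ref{one-rod}), the Schwarzschild metric with $m=m_1=1$ is
\begin{equation}
(1+\cosh t)^2(dt^2+d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Here $S=0$ and $e^W=\cosh t/(1+\cosh t)$, so
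\begin{equation}
\int_Qh\abs{\nabla W}^2=2\int_0^\infty\left(\frac{2}{1+\cosh t}-\frac1{\cosh t}\right)dt=4-\pi,
\end{equation}
in agreement with (\ref{mass-formula}). The Schwarzschild metric is not even a critical point of the mass among vacuum metrics with the same rod.

\begin{prop}
There is a family $g_\tau$ of vacuum axisymmetric exteriors with $m_1=1$, converging smoothly to the Schwarzschild metric as $\tau\to0$, such that $m(g_\tau)<1$ for all small $\tau>0$.
\end{prop}
\textbf{Proof}: In this proof the planar operators refer to $(t,\theta)$. Let $\psi\ge0$ be a smooth nonzero function with compact support in $\{t>0,\ 0<\theta<\pi\}$, and set
\begin{equation}
\hat g_\tau=(1+\cosh t)^2\left(e^{2\tau\psi}(dt^2+d\theta^2)+\sin^2\theta\,d\phi^2\right).
\end{equation}
This metric has mass $1$ and minimal boundary, and its Killing field has length $X=(1+\cosh t)\sin\theta$. By (\ref{scalar}), $g_\tau=u^4\hat g_\tau$ is vacuum if
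\begin{equation}
\Div(X\nabla u)=-\frac\tau4X(\Delta\psi)\,u,\qquad\partial_tu|_{t=0}=0 .
\end{equation}
As in Proposition \ref{prop-u}, for small $\tau$ there is a solution with $u=1+c/r+O_\infty(r^{-2})$. Since $\psi$ is fixed and smooth, $u-1$ and its derivatives are $O(\tau)$. The conformal class of the orbit space is unchanged, so $m_1=1$. Integrating the equation gives $-2c=-\frac\tau4\int X(\Delta\psi)u\,dt\,d\theta$. Since $\Delta X=-\sin\theta$, we conclude that
\begin{equation}
m(g_\tau)=1+2c=1-\frac\tau4\int\psi\sin\theta\,dt\,d\theta+O(\tau^2).\qed
\end{equation}

\subsection{Two nearby rods}
We finish with an example in which the first inequality of (\ref{main-ineq}) is much stronger than the second. Take the rods $z\in[-1,-\lambda]$ and $z\in[\lambda,1]$, so that $m_1+m_2=1-\lambda$. By the Schwarz-Christoffel formula, on the upper rod
\begin{equation}
\frac{\partial h}{\partial z}=\frac{c^2-z^2}{\sqrt{(z^2-\lambda^2)(1-z^2)}} .
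\end{equation}
The constant $c\in(\lambda,1)$ is determined by the vanishing of $h$ at both ends of the rod. As $\lambda\to0$, the integral of $[(z^2-\lambda^2)(1-z^2)]^{-1/2}$ over the rod diverges, while that of $z^2[(z^2-\lambda^2)(1-z^2)]^{-1/2}$ stays bounded. Hence $c\to0$, and by dominated convergence
\begin{equation}
\ell_1=\ell_2=\int_c^1\frac{z^2-c^2}{\sqrt{(z^2-\lambda^2)(1-z^2)}}\,dz\longrightarrow\int_0^1\frac{z\,dz}{\sqrt{1-z^2}}=1 .
\end{equation}
Thus, as two equal rods approach each other, the infimum of $m/(m_1+m_2)$ tends to $\pi/2$.

\end{document}
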